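# QCD corrections beyond NLO to the electroweak amplitude for Higgs boson pair production in the quark-antiquark channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The production of two Higgs bosons from massless quarks is induced by $W$ and $Z$ loops, and its amplitude is known through two loops, i.e. at NLO in QCD. We present the first results at three loops. For arbitrary masses, we reduce the NNLO amplitude to a finite threefold integral over known two-loop functions. At leading order in the large-$m_V$ expansion we obtain it in closed form, including the closed quark loops that first appear at this order. At high energies we determine the leading-power mass dependence to all orders in $\alpha_s$, also in the presence of real gluons.

## 1 Introduction

The extraction of the trilinear Higgs coupling at the LHC requires percent-level control of Higgs boson pair production, especially near threshold. For gluon fusion, the NLO QCD corrections with full top-quark mass dependence were obtained in Ref. [1], and differential N$^3$LO predictions have recently appeared [2]. The electroweak (EW) corrections have been computed numerically [3], and analytically for light quarks [4] and at high energies [5]. An overview is given in Ref. [6].

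The loop-induced quark-antiquark channel was calculated at NLO QCD by Bonetti, Heinrich, Rendler and Torres Bobadilla [7]. They found a K-factor of about 1.6 and an effect of almost 10% on the invariant mass distribution at threshold. Bottom quark effects have since been studied in Ref. [8]. To our knowledge, nothing is known about the light-quark amplitude beyond two loops, although the size of the NLO correction makes the next order desirable.

In this work, we address the three-loop amplitude by separating the EW loop from the QCD corrections. This gives three results:

1. a finite threefold integral for the NNLO amplitude with exact masses, Eq. (2.7);
2. its closed form at leading order in $1/m_V$, Eqs. (3.9)–(3.12);
3. its leading-power mass dependence at high energies, to all orders in $\alpha_s$, Eq. (4.4).

We do not evaluate the threefold integral at general kinematics, and we give no hadronic cross sections.

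The methods have precedents. Integrating a two-current amplitude against a known kernel goes back to Cottingham [9]. Deep-inelastic coefficient functions were used in this way at NLO for wino-nucleon scattering [10]. The large-$m_V$ limit provided the first three-loop QCD-EW result for single Higgs production [11]. Our high-energy result is an instance of the factorisation of EW logarithms [12].

Section 2 describes the amplitude and its integral representation. Section 3 contains the large-mass calculation, and Section 4 the high-energy limit. We conclude in Section 5. The appendices collect the QCD input.

## 2 Scattering amplitudes

### 2.1 General structure

We consider

$$q(p)\,\bar q(\bar p)\to H(h_1)\,H(h_2),$$

possibly with additional gluons, and define $s=(p+\bar p)^2$, $t=(p-h_1)^2$, $u=(p-h_2)^2$ and $M^2=(h_1+h_2)^2$. We write $m=m_V$, $a=\alpha_s/(4\pi)$, $d=4-2\epsilon$ and $\langle\Gamma\rangle=\bar v(\bar p)\Gamma u(p)$.

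We keep two massless generations with diagonal CKM matrix, leaving $N_f=4$ symbolic. Diagrams with third-generation quarks form a separate gauge-invariant set and are omitted. The couplings for a quark of chirality $\chi$ are those of Ref. [7],

$$G_{W,L}=1,\qquad G_{W,R}=0,\qquad G_{Z,\chi}=2g_\chi^2/c_W^4 .$$

We denote their average over flavours and chiralities by $\bar G_V$.

A single neutral boson cannot connect the quarks to the Higgs pair. By Bose symmetry it couples to $(h_1+h_2)^\mu$, which is annihilated by the conserved quark current. At order $\alpha^2$ the quarks therefore emit two bosons, with momenta $k_1$ and $k_2=h_1+h_2-k_1$, which produce the Higgs pair at tree level. There are three classes of diagrams.

- **Open.** Both bosons attach to the external quark line. The chiral couplings factor out as in Ref. [7].
- **Closed.** Both bosons attach to the same quark loop. For $q\bar q\to HH$ this starts at $\alpha_s^2$, where the vector-axial interference vanishes by charge conjugation.
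- **Mixed.** The bosons attach to different quark lines, which is possible only for $Z$ bosons. For $q\bar q\to HH$ this vanishes through $\alpha_s^2$. The vector part drops out by Furry's theorem, and the axial part cancels within each doublet.

The tree amplitude for $V^*V^*\to HH$ is symmetric under $(k_1,\mu)\leftrightarrow(k_2,\nu)$. The single ordering present for $W$ bosons may thus be replaced by the average of both orderings. The QCD part is then always the amplitude $T_{\mu\nu}$ for two vector currents of unit charge,

$$T_{\mu\nu}=\Big\langle\gamma_\nu\frac{\not p-\not k_1}{(p-k_1)^2}\gamma_\mu\Big\rangle+(k_1,\mu\leftrightarrow k_2,\nu)+\mathcal O(a).$$

It obeys $k_1^\mu T_{\mu\nu}=k_2^\nu T_{\mu\nu}=0$, separately for the open and the closed class.

We work in unitary gauge. Current conservation removes the longitudinal parts of the two outer propagators, and turns the numerator of the middle one into $g^{\mu\nu}+h_1^\mu h_2^\nu/m^2$. Up to an overall phase, the $q\bar q\to HH$ amplitude through NNLO is

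$$\mathcal M=\frac{\alpha^2}{2s_W^4}\sum_{V=W,Z}\big[G_{V,\chi}\,I_{\rm o}+\bar G_V\,I_{\rm c}\big],\qquad 
I=\frac12\int\frac{d^dk_1}{i\pi^{d/2}}\frac{T_{\mu\nu}E^{\mu\nu}}{D_1D_2}. \tag{2.1}$$

Here $I_{\rm c}$ includes the sum over $N_f$ flavours, $D_{1,2}=k_{1,2}^2-m^2$, and

$$E^{\mu\nu}=\frac{g^{\mu\nu}}2\Big(1+\frac{3m_H^2}{M^2-m_H^2}\Big)+\Big[\frac{m^2g^{\mu\nu}+h_1^\mu h_2^\nu}{D_3}+(h_1\leftrightarrow h_2)\Big], \tag{2.2}$$

with $D_3=(k_1-h_1)^2-m^2$. The expression for $I_{\rm o}$ also holds with real gluons. Without them, the first term of Eq. (2.2) can only produce $\langle\not p+\not{\bar p}\rangle=0$.

The $2\to2$ amplitude has a single spinor structure. We factor out the non-singlet quark form factor $F_q(s)$,

$$I=\langle\not h_1\rangle\,F_q\,\mathcal R,\qquad \mathcal R=\sum_{j\ge0}a^j\,\mathcal R^{(j)} . \tag{2.3}$$

Since $F_q$ carries all infrared poles [13], $\mathcal R$ is finite. The form factors of Ref. [7] correspond to the first two terms,

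$$\mathcal A^{(1)}=\tfrac12m^2\mathcal R^{(0)},\qquad \mathcal A^{(2)}_{\rm fin}+4C_F\mathcal A^{(1)}=\tfrac14m^2\mathcal R^{(1)} . \tag{2.4}$$

### 2.2 LO amplitude

We recall the one-loop result in a form needed below. With $q=p-k_1$ and $r=p-h_1$, the Dirac equation reduces the numerator to

$$\langle(t-2m^2)\not q-2(q\cdot r)\not r\rangle,\qquad \langle\not r\rangle=-\langle\not h_1\rangle .$$

We use $2q\cdot r=q^2+t-m^2-D_3$ and project $q$ onto the part of $r$ transverse to the beams. Terms independent of $t$ cancel between the two Higgs orderings. This gives $\mathcal R^{(0)}=f(t,u)-f(u,t)$, with

$$f(t,u)=(t-m^2)D_t+\frac{t-2m^2}{2(tu-m_H^4)}\Big[\big(st-m^2(t-u)\big)D_t+(t-u)C_H-sC_s+2(m_H^2-t)C_t\Big]. \tag{2.5}$$

Here $D_t$ is the scalar box. The triangles $C_H$, $C_s$ and $C_t$ have denominators $D_1D_2D_3$, $q^2D_1D_2$ and $q^2D_1D_3$, respectively. The rational coefficients agree with those in Eq. (3.1) of Ref. [7], up to the normalisation of the integrals.

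### 2.3 Virtual NNLO amplitude

At generic $k_1$, the ratio $T_{\mu\nu}/F_q$ is finite for $\epsilon\to0$ [13]. The integration over $k_1$ creates no further poles, as can be seen by power counting.

At large $k_1$, the tensor $T_{\mu\nu}$ falls like $1/k_1$, up to logarithms, and the integral converges. At finite $k_1$ and away from thresholds, a divergence requires a pinch at which $k_1$ or $k_2$ is soft or collinear to an incoming parton. For massless bosons such pinches are at most logarithmic [14]. In our case, a denominator $k_i^2$ that would vanish at the pinch is replaced by $k_i^2-m^2$, which makes the singularity integrable. We may therefore set $d=4$ in the last loop integration.

The two terms in the bracket of Eq. (2.2) contribute equally. We apply the projector onto $\langle\not h_1\rangle$, using $\sum_{\rm spins}|\langle\not h_1\rangle|^2=2(tu-m_H^4)$. The resulting numerator is

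$$\frac1{F_q}\sum_{\rm spins}\langle\not h_1\rangle^*\,T_{\mu\nu}\,\big(m^2g^{\mu\nu}+h_1^\mu h_2^\nu\big)=\sum_{n=0}^3P_n\cos n\phi , \tag{2.6}$$

where $\phi$ is the azimuth between $k_1$ and $h_1$ around the beam axis. The sum stops at $n=3$ because $T_{\mu\nu}$ is independent of $h_1$ at fixed $h_1+h_2$, so that the left-hand side is cubic in $h_1$.

The only other dependence on $\phi$ is in $D_3=A+B\cos\phi$. In the centre-of-mass frame,

$$A=k_1^2-2(k_1^0h_1^0-k_1^zh_1^z)+m_H^2-m^2+i0,\qquad B=2k_Th_T .$$

The azimuthal average of $\cos n\phi/D_3$ is $\xi^n/\sqrt{A^2-B^2}$, where $\xi=(\sqrt{A^2-B^2}-A)/B$ and the root is chosen such that $|\xi|<1$. Hence

$$\mathcal R^{(j)}=\frac{1}{2\pi i\,(tu-m_H^4)}\int dk_1^0\,dk_1^z\,dk_T^2\;\frac{\sum_{n=0}^3P_n^{(j)}\,\xi^n}{D_1D_2\sqrt{A^2-B^2}} . \tag{2.7}$$

For $j=2$, the $P_n^{(j)}$ are linear combinations of the finite remainders for $q\bar q\to V^*V^*$ through two loops. These are known analytically for arbitrary virtualities [15,16]. No three-loop reduction or new master integral is needed.

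The integral extends beyond the production region for which those results are tabulated. A numerical evaluation therefore requires their continuation with the Feynman prescription. We now treat the two limits in which the integration simplifies.

## 3 Large-mass expansion

### 3.1 Mathematical framework

For $|s|,|t|,m_H^2\ll m^2$, the subgraphs containing the heavy lines shrink to local operators [17]. These consist of two Higgs fields and a gauge-invariant QCD operator.

Bose symmetry and $\langle\not h_2\rangle=-\langle\not h_1\rangle$ imply that $\mathcal R$ is odd in $t-u$. The amplitude thus contains at least two powers of $h_1-h_2$, contracted with a QCD operator of spin two. The lowest dimension of such an operator is four, which gives a contribution of order $m^{-4}$.

One candidate is the derivative of a current. It drops out because $(h_1+h_2)\cdot(h_1-h_2)=0$. What remains are the traceless quark and gluon parts $O_q^{\mu\nu}$ and $O_g^{\mu\nu}$ of the energy-momentum tensor. Four-quark operators with the required derivatives start at $m^{-6}$.

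For vector currents with charges $e_q$, the operators appear in the combination

$$\sum_q\big(e_q^2\,C_{\rm ns}+\overline{e^2}\,C_{\rm ps}\big)O_q+\overline{e^2}\,C_g\,O_g ,$$

where the bar is the flavour average. We divide their $\overline{\rm MS}$ matrix elements by $F_q$ and by the tree-level structure. For an external flavour $q$, we write the result as $\delta_{qq'}\rho_{\rm ns}+\rho_{\rm ps}/N_f$ for $O_{q'}$, and as $\rho_g$ for $O_g$. The coefficients of $e_q^2$ and $\overline{e^2}$ are the open and closed amplitudes,

$$\mathcal R_{\rm o}=\mathcal R^{(0)}C_{\rm ns}\rho_{\rm ns},\qquad 
\mathcal R_{\rm c}=\mathcal R^{(0)}\big[C_{\rm ps}+\rho_{\rm ps}+C_g\rho_g+\mathcal O(a^3)\big]. \tag{3.1}$$

### 3.2 Wilson coefficients

The coefficients do not depend on the external state. We determine them in forward kinematics, $\bar p=-p$, $h_1=-h_2=h$ and $k_1=-k_2=k$. The spin-two part of $T_{\mu\nu}$ is then given by the second moments of the deep-inelastic coefficient functions [18],

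$$T_{\mu\nu}=-8\frac{(p\cdot k)^2}{k^4}\big[\mathcal C_2\,d_{\mu\nu}+\mathcal C_L\,e_{\mu\nu}\big], \tag{3.2}$$

with $\mathcal C_2=1$ at tree level and

$$e_{\mu\nu}=g_{\mu\nu}-\frac{k_\mu k_\nu}{k^2},\qquad d_{\mu\nu}=-g_{\mu\nu}-\frac{k^2p_\mu p_\nu}{(p\cdot k)^2}+\frac{p_\mu k_\nu+k_\mu p_\nu}{p\cdot k}.$$

The part of the kernel that can produce $(p\cdot h)^2$ at order $m^{-4}$ is

$$\frac{E^{\mu\nu}}{2D_1D_2}\to\frac{4m^2(k\cdot h)^2g^{\mu\nu}}{(k^2-m^2)^5}-\frac{h^\mu h^\nu}{(k^2-m^2)^3}. \tag{3.3}$$

We contract these using $e^\mu{}_\mu=3$ and $d^\mu{}_\mu=-2$. The angular averages are

$$(p\cdot k)(h\cdot k)\to\tfrac14k^2\,p\cdot h,\qquad (p\cdot k)^2(h\cdot k)^2\to\tfrac1{12}k^4(p\cdot h)^2 .$$

After Wick rotation, with $y=-k^2/m^2$, we find

$$I=-\frac{8(p\cdot h)^2}{m^4}\int_0^\infty dy\left[\frac{y\,(\frac23\mathcal C_2-\mathcal C_L)}{(1+y)^5}+\frac{\frac12\mathcal C_2+\frac1{12}\mathcal C_L}{(1+y)^3}\right]. \tag{3.4}$$

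The $\mathcal C_i$ are polynomials in $\ln y$ at each order in $a$. The integral thus converges at both ends, which justifies the use of renormalised coefficient functions in four dimensions.

In these kinematics $\langle\not h\rangle(t-u)=-8(p\cdot h)^2$. At tree level the integral equals $\frac1{18}+\frac14$, so that

$$\mathcal R^{(0)}=\frac{11}{36}\,\frac{t-u}{m^4}. \tag{3.5}$$

The same two terms follow from expanding the Feynman-parameter representation of the one-loop box.

We normalise Eq. (3.4) to its tree-level value. Replacing $\mathcal C_2$ or $\mathcal C_L$ by $y^\delta$ gives Beta functions,

$$W_2(\delta)=\frac{\pi\delta}{\sin\pi\delta}\frac{(1-\delta)(11+\delta-\delta^2)}{11},\qquad 
W_L(\delta)=-\frac3{22}\frac{\pi\delta}{\sin\pi\delta}(1-\delta)(1+\delta-\delta^2).$$

Differentiating at $\delta=0$ yields the replacement rules

$$\mathcal C_2:\ \{1,\ln y,\ln^2y\}\to\Big\{1,-\frac{10}{11},\,2\zeta_2-\frac4{11}\Big\},\qquad 
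\mathcal C_L:\ \{1,\ln y\}\to\Big\{-\frac3{22},\,0\Big\}. \tag{3.6}$$

With the input of Appendix A, the coefficients of $a^j$ at $\mu=m$ are

$$\begin{aligned}
C^{(1)}_{\rm ns}&=\frac{85}{33}C_F,\qquad C_g^{(1)}=-\frac{79}{66}N_f,\qquad C^{(2)}_{\rm ps}=C_FN_f\Big(-\frac{1511}{891}+\frac{16}9\zeta_2\Big),\\
C^{(2)}_{\rm ns}&=C_F^2\Big(-\frac{13369}{1782}+\frac{64}9\zeta_2+\frac{192}{11}\zeta_3\Big)+C_FC_A\Big(\frac{3596}{99}+\frac{88}9\zeta_2-\frac{272}{11}\zeta_3\Big)\\
&\quad-C_FN_f\Big(\frac{1654}{297}+\frac{16}9\zeta_2\Big).
\end{aligned}\tag{3.7}$$

### 3.3 Amplitude evaluation

The matrix elements are derived in Appendix B. We denote their coefficients at $\mu^2=-s$ by $r^{(j)}$. With $L=\ln(-s/m^2-i0)$, the renormalisation group gives, at $\mu=m$,

$$\begin{aligned}
\rho_{\rm ns}&=1+a\big[r^{(1)}_{\rm ns}+\gamma_0L\big]+a^2\Big[r^{(2)}_{\rm ns}+\big(\gamma_1+(\gamma_0-\beta_0)r^{(1)}_{\rm ns}\big)L+\tfrac12\gamma_0(\gamma_0-\beta_0)L^2\Big],\\
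\rho_g&=a\big[r_g^{(1)}+\gamma_{gq}L\big],\\
\rho_{\rm ps}&=a^2\Big[r^{(2)}_{\rm ps}+\big(\gamma_{\rm ps}+\gamma_{qg}r_g^{(1)}\big)L+\tfrac12\gamma_{qg}\gamma_{gq}L^2\Big].
\end{aligned}\tag{3.8}$$

Inserting Eqs. (3.7), (3.8) and (B.6) into Eq. (3.1), we obtain the amplitude through three loops,

$$\mathcal M=\frac{11\alpha^2}{72s_W^4}\,(t-u)\,\langle\not h_1\rangle\,F_q\sum_{V}\frac{1}{m_V^4}\Big[G_{V,\chi}\big(1+aK^{(1)}+a^2K^{(2)}_{\rm o}\big)+\bar G_V\,a^2K^{(2)}_{\rm c}\Big]. \tag{3.9}$$

Here $a=a(m_V)$, and corrections are suppressed by a further factor $1/m_V^2$, up to logarithms. The coefficients are

$$K^{(1)}=C_F\Big(\frac83L-\frac{317}{99}\Big), \tag{3.10}$$

$$\begin{aligned}
K^{(2)}_{\rm o}={}&C_F^2\Big(\frac{32}9L^2-\frac{1256}{99}L+\frac{2441}{594}\Big)+C_FC_A\Big(-\frac{44}9L^2+\frac{316}9L-\frac{27212}{891}\Big)\\
&+C_FN_f\Big(\frac89L^2-\frac{56}9L+\frac{6434}{891}\Big)+C_F\Big(C_F-\frac{C_A}2\Big)\Big(16\zeta_2-\frac{160}{11}\zeta_3\Big),
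\end{aligned}\tag{3.11}$$

$$K^{(2)}_{\rm c}=C_FN_f\Big(\frac89L^2-\frac{80}{99}L-\frac{710}{297}+\frac83\zeta_2\Big). \tag{3.12}$$

For three colours and $N_f=4$,

$$K^{(1)}=3.556L-4.269,\qquad K^{(2)}_{\rm o}=-8.494L^2+84.70L-78.31,\qquad K^{(2)}_{\rm c}=4.741L^2-4.310L+10.64 .$$

The term $K_{\rm c}^{(2)}$ is a new coupling structure. Since $\bar G_W=1/2$, right-handed quarks receive a $W$-loop contribution for the first time at NNLO.

As a check, all poles of the matrix elements cancel against the anomalous dimensions known from deep-inelastic scattering. We also observe that $\zeta_2$ and $\zeta_3$ drop out of the leading-colour and $N_f$ parts of Eq. (3.11). They are present in both $C_{\rm ns}$ and $\rho_{\rm ns}$, which come from unrelated calculations.

Since $m_H>m_V$, Eq. (3.9) is not an approximation in the physical region. It is the three-loop amplitude in the limit used for the boundary conditions in Ref. [7], and it provides an exact benchmark for any calculation with full mass dependence.

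## 4 High-energy limit

### 4.1 Mass dependence to all orders

We now take all invariants much larger than $m^2$, at fixed angles and fixed $m_H/m<2$. We allow for any number of loops and of hard real gluons, and consider first the open class. Let $J^\nu$ be the corresponding QCD amplitude for a single vector current of momentum $h_1+h_2$ attached to the open line.

For vanishing masses, Eq. (2.1) describes two-photon exchange between the quark line and a massless scalar. A mass dependence can survive at leading power only at the logarithmic pinch surfaces of this amplitude. There, each jet is linked to the hard part by one physical line and by scalar-polarised gauge bosons, and only gauge bosons can be soft [14]. Up to $k_1\leftrightarrow k_2$, three configurations involve an EW propagator.

1. **$k_1$ is collinear to a parton.** The jet couples through $k_{1\mu}E^{\mu\nu}$. For $k_1^2=m^2=m_H^2=0$, Eq. (2.2) gives
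$$k_{1\mu}E^{\mu\nu}=\tfrac12k_1^\nu-\tfrac12(h_1+h_2)^\nu=-\tfrac12k_2^\nu .$$
This vanishes on the conserved current, so the region is power suppressed.

2. **$k_1$ is collinear to $h_i$.** The singular term contains $h_i^\mu T_{\mu\nu}\propto k_1^\mu T_{\mu\nu}=0$. This region is also suppressed.

3. **$k_1$ is soft.** The boson attaches to the quark line inside one of the two quark jets. Only the large component of the jet current contributes, and the Ward identity sums all attachments to an eikonal factor [19],
$$T^{\mu\nu}\to\Big[\frac{2p^\mu}{(k_1-p)^2}-\frac{2\bar p^\mu}{(k_1-\bar p)^2}\Big]J^\nu . \tag{4.1}$$
The known leading-power correction to this factor arises from emission off a closed quark loop at order $\alpha_s^3$ [20], and does not belong to the open class.

The regions of soft $k_1$ and soft $k_2$ contribute equally. Using $J\cdot(h_1+h_2)=0$, both are reproduced by

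$$I_{\rm eik}=-\frac{J\cdot(h_1-h_2)}{2M^2}\int\frac{d^4k}{i\pi^2}\frac1{k^2-m^2}\Big[\frac{2p^\mu}{(k-p)^2}-\frac{2\bar p^\mu}{(k-\bar p)^2}\Big]\Big[\frac{h_{1\mu}}{(k-h_1)^2-m^2}-\frac{h_{2\mu}}{(k-h_2)^2-m^2}\Big]. \tag{4.2}$$

This integral is ultraviolet finite. It has no leading collinear region either: in the massless limit, the product of the brackets loses its leading singularity whenever $k$ is parallel to $p$, $\bar p$, $h_1$ or $h_2$. The difference $I_{\rm o}-I_{\rm eik}$ therefore has a finite limit for $m,m_H\to0$.

Eq. (4.2) is a sum of four triangles of the type $C_t$. Feynman parameters give

$$C_t=-\int_0^1\frac{dx}{x\,[(1-x)m_H^2-t]}\,\ln\frac{m^2-xt}{m^2-x(1-x)m_H^2}\;\to\;\frac1t\Big[\frac12\ln^2\frac{-t}{m^2}+c\Big], \tag{4.3}$$

where $c$ depends only on $m_H/m$. The constant $c$ and the terms in $\ln^2m^2$ cancel among the four triangles. At leading power we are left with

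$$I_{\rm o}=\frac{J\cdot(h_1-h_2)}{2M^2}\,\ln\frac{(p\cdot h_1)(\bar p\cdot h_2)}{(p\cdot h_2)(\bar p\cdot h_1)}\,\ln\frac{M^2}{m_V^2}+\big(\text{terms independent of }m_V,\,m_H\big). \tag{4.4}$$

Thus only a single mass logarithm appears at any order in $\alpha_s$, and its coefficient is a Drell–Yan amplitude. With the four-loop form factor [21], this fixes the logarithm in the open $q\bar q\to HH$ amplitude through five loops. The two-loop amplitudes for $\gamma^*\to q\bar qg$ [22] fix it for $q\bar q\to HHg$ and its crossings through three loops.

In the closed class, the loop that emits the soft boson also contains the hard vertex of the other one. It would have to connect a jet or the soft part to the hard part by two quark lines, which is power suppressed. This class has no mass logarithm, so Eq. (4.4) gives the complete mass dependence of the $2\to2$ amplitude through NNLO.

### 4.2 Consequences for the $2\to2$ process

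Without real gluons we have $J^\nu=F_q\langle\gamma^\nu\rangle$, and the first logarithm in Eq. (4.4) becomes $2\ln(t/u)$. The whole mass dependence of $\mathcal R$ is then contained in its LO term,

$$s\,\mathcal R\to s\,\mathcal R^{(0)}+\sum_{j\ge1}a^j(\sqrt s)\,\Delta^{(j)}(t/u). \tag{4.5}$$

The functions $\Delta^{(j)}$ are independent of the masses, and hence the same for $W$ and $Z$ loops. We have not computed them.

To obtain the LO term from Eq. (2.5), we use Eq. (4.3) and the infrared-finite combination

$$stD_t-sC_H-sC_s-2tC_t\to-\Phi_t,\qquad \Phi_t=\Big(\ln\frac{s}{-t}-i\pi\Big)^2+\pi^2 .$$

This gives

$$s\,\mathcal R^{(0)}\to\ln\frac tu\,\ln\frac{tu}{m^4}+\frac{t-u}2\Big(\frac{\Phi_t}{u}+\frac{\Phi_u}{t}\Big), \tag{4.6}$$

in agreement with Eq. (4.4).

The benchmark point of Ref. [7] is $\{s,t,u\}=\{3125,-1875,-625\}\,m^2/128$, corresponding to $m_{HH}\approx400$ GeV for the $W$ loop. There, Eq. (4.6) gives $\mathcal A^{(1)}\approx0.119-0.135\,i$, compared with the exact value $0.117-0.111\,i$. The two-loop value tabulated in Ref. [7] gives $\mathcal A^{(2)}_{\rm fin}/\mathcal A^{(1)}=-6.12-1.57\,i$, of which the quark form factor accounts for $-4C_F=-5.33$. At this point, the high-energy structure already captures most of the amplitude.

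Finally, soft radiation is universal for colour-singlet production [23]. The soft-virtual cross section is therefore the Born cross section times the Drell–Yan soft-virtual factor, reweighted by the squared ratio of $\sum_V(G_{V,\chi}\mathcal R_{\rm o}+\bar G_V\mathcal R_{\rm c})$ to its LO value. By Eq. (4.5), this ratio tends to one as $1/\ln(s/m_V^2)$ at every order to which Eq. (4.4) applies. The soft-virtual K-factor thus approaches that of the Drell–Yan process at high energies.

## 5 Conclusions

We have studied the amplitude for $q\bar q\to HH$ beyond the two-loop order of Ref. [7]. With exact masses, the NNLO amplitude reduces to a finite threefold integral over the two-loop amplitudes for off-shell vector boson pair production. At leading order in $1/m_V$ we have obtained it in closed form, including the closed quark loops.

At high energies, the QCD corrections to the mass logarithm are those of the Drell–Yan process. For the open diagrams this holds to all orders and for any number of real gluons. For the $2\to2$ amplitude it is complete through NNLO.

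These results do not yet amount to an NNLO cross section. That requires the evaluation of Eq. (2.7) in the physical region, as well as the real-virtual and double-real corrections with exact masses. Eqs. (3.9) and (4.4) provide analytic checks for those calculations.

## A Second moments of the coefficient functions

We use $\beta_0=\frac{11}3C_A-\frac23N_f$ and $dO/d\ln\mu^2=-\gamma O$. The spin-two anomalous dimensions [18] are $\gamma_{\rm ns}=a\gamma_0+a^2\gamma_1$, with

$$\gamma_0=\tfrac83C_F,\qquad \gamma_1=-\tfrac{112}{27}C_F^2+\tfrac{376}{27}C_FC_A-\tfrac{64}{27}C_FN_f .$$

The leading coefficients in the singlet sector are

$$\gamma_{gq}=-\tfrac83C_F,\qquad\gamma_{qg}=-\tfrac23N_f,\qquad\gamma_{\rm ps}=-\tfrac{40}{27}C_FN_f ,$$

where the first two multiply $a$ and the last multiplies $a^2$.

The second moments at $\mu^2=-k^2$ are [18]

$$\begin{aligned}
c^{(1)}_{2}&=\tfrac13C_F,\qquad c^{(1)}_{L}=\tfrac43C_F,\qquad c^{(1)}_{2,g}=-\tfrac12N_f,\qquad c^{(1)}_{L,g}=\tfrac23N_f,\\
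c^{(2)}_{2}&=C_F^2\big(-\tfrac{4189}{810}+\tfrac{96}5\zeta_3\big)+C_FC_A\big(\tfrac{3677}{135}-\tfrac{128}5\zeta_3\big)-4C_FN_f,\\
c^{(2)}_{L}&=C_F^2\big(-\tfrac{1906}{135}+\tfrac{64}5\zeta_3\big)+C_FC_A\big(\tfrac{2878}{135}-\tfrac{32}5\zeta_3\big)-\tfrac{92}{27}C_FN_f,\\
c^{(2)}_{2,\rm ps}&=-\tfrac{133}{81}C_FN_f,\qquad c^{(2)}_{L,\rm ps}=-\tfrac{80}{27}C_FN_f .
\end{aligned}$$

At $\mu=m$, with $\ell=\ln y$, the renormalisation group gives

$$\begin{aligned}
\mathcal C_{2,\rm ns}&=1+a\big[c_2^{(1)}-\gamma_0\ell\big]+a^2\big[c_2^{(2)}-\big(\gamma_1+(\gamma_0+\beta_0)c_2^{(1)}\big)\ell+\tfrac12\gamma_0(\gamma_0+\beta_0)\ell^2\big],\\
\mathcal C_{2,g}&=a\big[c^{(1)}_{2,g}-\gamma_{qg}\ell\big],\\
\mathcal C_{2,\rm ps}&=a^2\big[c^{(2)}_{2,\rm ps}-\big(\gamma_{\rm ps}+c^{(1)}_{2,g}\gamma_{gq}\big)\ell+\tfrac12\gamma_{qg}\gamma_{gq}\ell^2\big].
\end{aligned}$$

The $\mathcal C_L$ are at most linear in $\ell$ at this order. By Eq. (3.6), only their constant terms contribute.

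## B Spin-two form factors

All bare quantities below are given at $\mu^2=-s$, with the $\overline{\rm MS}$ factors absorbed into the coupling. The bare quark matrix elements $F_Q$ of $\sum_qO_q$ and $F_G$ of $O_g$ are known [24,25], as is $F_q$ [26]. After converting the results of Refs. [24,25] to $d=4-2\epsilon$, the input we need is

$$\begin{aligned}
F_q^{(1)}&=C_F\big[-\tfrac2{\epsilon^2}-\tfrac3\epsilon-8+\zeta_2+\epsilon\big(-16+\tfrac32\zeta_2+\tfrac{14}3\zeta_3\big)\big],\\
F_G^{(1)}&=C_F\big[\tfrac8{3\epsilon}+\tfrac{34}9+\epsilon\big(\tfrac{158}{27}-\tfrac43\zeta_2\big)\big],\\
d_1\equiv F_Q^{(1)}-F_q^{(1)}&=C_F\big[-\tfrac8{3\epsilon}-\tfrac{52}9+\epsilon\big(-\tfrac{374}{27}+\tfrac43\zeta_2\big)+\epsilon^2\big(-\tfrac{2422}{81}+\tfrac{26}9\zeta_2+\tfrac{56}9\zeta_3\big)\big],
\end{aligned}\tag{B.1}$$

and

$$\begin{aligned}
F_Q^{(2)}-F_q^{(2)}={}&C_F^2\big[\tfrac{16}{3\epsilon^3}+\tfrac{208}{9\epsilon^2}+\tfrac1\epsilon\big(\tfrac{2264}{27}-\tfrac{16}3\zeta_2\big)+\tfrac{20548}{81}-\tfrac{128}9\zeta_2-\tfrac{512}9\zeta_3\big]\\
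&+C_FC_A\big[-\tfrac{44}{9\epsilon^2}-\tfrac{760}{27\epsilon}-\tfrac{9530}{81}-\tfrac{116}9\zeta_2+32\zeta_3\big]\\
&+C_FN_f\big[\tfrac{16}{9\epsilon^2}+\tfrac{224}{27\epsilon}+\tfrac{2410}{81}+\tfrac89\zeta_2\big].
\end{aligned}\tag{B.2}$$

The $N_f$ term combines gluon self-energy insertions with pure-singlet diagrams. These have different EW couplings in our process, so we separate them by computing the former.

We contract the spin-$N$ quark operator, $N=1,2$, with a null vector $n$ satisfying $n\cdot(p+\bar p)=0$. Diagrams in which the gluon is emitted by the operator are then scaleless. In the vertex diagram, we raise the gluon propagator to the power $1+\delta$ and assign Feynman parameters $x_1,x_2$ to the quark lines. Since $\not n\not n=0$, the operator only inserts a factor $z^{N-1}$, where $z=1-x_1-x_2$. With $\eta=\epsilon+\delta$, the vertex is

$$\begin{aligned}
V_N(\delta)&=\frac{2C_Fe^{\epsilon\gamma_E}}{\Gamma(1+\delta)}\int dx_1dx_2\,\frac{z^{N-1+\delta}}{(x_1x_2)^{\eta}}\Big[(1-\epsilon)^2\Gamma(\eta)-\Gamma(1+\eta)\Big(\frac z{x_1x_2}+1-\epsilon\Big)\Big]\\
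&=2C_Fe^{\epsilon\gamma_E}\frac{\Gamma(1+\eta)\Gamma^2(1-\eta)\Gamma(N+\delta)}{\Gamma(1+\delta)\Gamma(N+1+\delta-2\eta)}\Big[\frac{(1-\epsilon)(1-\epsilon-\eta)}{\eta\,(N+1+\delta-2\eta)}-\frac{N+\delta}{\eta^2}\Big].
\end{aligned}\tag{B.3}$$

For $\delta=0$, this reproduces $F_q^{(1)}$ and $d_1$. The self-energy insertion is $N_f\,b\,V_N(\epsilon)$, with

$$b=-4e^{\epsilon\gamma_E}\,\frac{\Gamma(\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)} .$$

For $N=1$, it reproduces the $N_f$ term of $F_q^{(2)}$. The difference between $N=2$ and $N=1$ is the non-singlet $N_f$ term of Eq. (B.2), and the remainder is the pure-singlet term.

Subtracting $d_1F_q^{(1)}$ then gives the two-loop coefficients of the bare ratios to $F_q$,

$$\begin{aligned}
d_2^{\rm ns}={}&C_F^2\big[\tfrac{32}{9\epsilon^2}+\tfrac{472}{27\epsilon}+\tfrac{5138}{81}+\tfrac{16}3\zeta_2-32\zeta_3\big]+C_FC_A\big[-\tfrac{44}{9\epsilon^2}-\tfrac{760}{27\epsilon}-\tfrac{9530}{81}-\tfrac{116}9\zeta_2+32\zeta_3\big]\\
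&+C_FN_f\big[\tfrac8{9\epsilon^2}+\tfrac{136}{27\epsilon}+\tfrac{1784}{81}+\tfrac89\zeta_2\big],\\
d_2^{\rm ps}={}&C_FN_f\big[\tfrac8{9\epsilon^2}+\tfrac{88}{27\epsilon}+\tfrac{626}{81}\big].
\end{aligned}\tag{B.4}$$

Renormalising the coupling and the operators, we have

$$\begin{aligned}
r^{(1)}_{\rm ns}&=d_1+\frac{\gamma_0}\epsilon,\qquad r^{(1)}_g=F_G^{(1)}+\frac{\gamma_{gq}}\epsilon,\\
r^{(2)}_{\rm ns}&=d_2^{\rm ns}+\frac{\gamma_0-\beta_0}{\epsilon}d_1+\frac{\gamma_0(\gamma_0-\beta_0)}{2\epsilon^2}+\frac{\gamma_1}{2\epsilon},\\
r^{(2)}_{\rm ps}&=d_2^{\rm ps}+\frac{\gamma_{qg}}\epsilon F_G^{(1)}+\frac{\gamma_{qg}\gamma_{gq}}{2\epsilon^2}+\frac{\gamma_{\rm ps}}{2\epsilon}.
\end{aligned}\tag{B.5}$$

The poles cancel in every colour structure, leaving

$$\begin{aligned}
r^{(1)}_{\rm ns}&=-\tfrac{52}9C_F,\qquad r_g^{(1)}=\tfrac{34}9C_F,\qquad r^{(2)}_{\rm ps}=C_FN_f\big(\tfrac{310}{81}+\tfrac89\zeta_2\big),\\
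r^{(2)}_{\rm ns}&=C_F^2\big(\tfrac{2146}{81}+\tfrac{80}9\zeta_2-32\zeta_3\big)+C_FC_A\big(-\tfrac{5416}{81}-\tfrac{160}9\zeta_2+32\zeta_3\big)+C_FN_f\big(\tfrac{1036}{81}+\tfrac{16}9\zeta_2\big).
\end{aligned}\tag{B.6}$$
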